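# Short proofs of Yao's theorems on toric Mabuchi solitons and the moment–weight equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Yao's *Mabuchi solitons and relative Ding stability of toric Fano varieties*. The slope formula, partial coercivity and the existence of solitons follow from one integration of Young's inequality. The maximal destabilizer is found by minimizing a convex function of $n+1$ variables. The moment–weight equality is proved by gluing, with no regularity theory and no flow. Adding one variable shows that the soliton potential is always smooth on $\mathbb R^n$, which removes a dimension restriction from Yao's theorem.

## 1. Results

### 1.1 Notation

Let $P\subset\mathbb R^n$ be a convex body of volume $V$ with $0\in\operatorname{int}P$, and let $\sigma(x)=\max_{y\in P}x\cdot y$. We write $\|\cdot\|$ for the norm of $L^2(P,dy)$, $\bar f$ for the mean of $f$ on $P$, and $\phi^*$ for the Legendre transform. Put

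$$
\begin{aligned}
\mathrm{PSH}&=\{\phi:\mathbb R^n\to\mathbb R\text{ convex}:\ \sup(\phi-\sigma)<\infty\},\\
\mathrm{PSH}_b&=\{\phi\in\mathrm{PSH}:\ \phi-\sigma\text{ is bounded}\},\qquad
\mathcal E^1=\{\phi\in\mathrm{PSH}:\ \phi^*\in L^1(P)\}.
\end{aligned}
$$

A function $\phi\in\mathrm{PSH}$ lies in $\mathrm{PSH}_b$ exactly when $\phi^*$ is bounded on $P$. The subgradients of any $\phi\in\mathrm{PSH}$ lie in $P$, so

$$\phi(x+v)\le\phi(x)+\sigma(v).\tag{1}$$

We call $\phi$ *normalized* if $\phi\ge\phi(0)=0$. In that case $\phi^*\ge\phi^*(0)=0$.

A *balancing density* is a function $0\le g\in L^2(P)$ such that

$$\int_P ag=a(0)\quad\text{for every affine function }a.\tag{2}$$

The *Ricci affine function* $\ell=\ell_P$ is the unique affine $g$ satisfying (2). It need not be nonnegative. For a weight $g$ of integral one and a convex function $f$ on $P$, set

$$D_g(\phi)=\int_P\phi^*g-\log\int_{\mathbb R^n}e^{-\phi},\qquad D_g^{\rm NA}(f)=\int_Pfg-f(0),$$

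$$J_g^T(f)=\inf_{a\text{ affine}}\Big\{\int_P(f-a)g-\inf_P(f-a)\Big\}.$$

We drop the subscript when $g=1/V$. If $g\ge0$ has barycenter $c_g$, then

$$J_g^T(f)=\int_Pfg-f(c_g)\ge0.\tag{3}$$

Indeed, $\inf(f-a)\le(f-a)(c_g)$, with equality when $a$ supports $f$ at $c_g$. In particular $J_g^T=D_g^{\rm NA}$ when $g$ is balancing.

Stability is tested on non-affine, rational, piecewise linear convex functions $f$. The body $P$ is *relatively D-stable* if always $D_\ell^{\rm NA}(f)>0$, and *uniformly* so if $D_\ell^{\rm NA}\ge\delta J^T$ for some $\delta>0$. It is *relatively D-unstable* if $D_\ell^{\rm NA}(f)<0$ for some $f$.

For a Fano manifold $X$ and a Kähler form $\omega\in2\pi c_1(X)$ with normalized Ricci potential $h_\omega$, put

$$\operatorname{Din}(\omega)=\int_X(1-e^{h_\omega})^2\omega^n\Big/\int_X\omega^n.$$

Quotients by a vanishing norm are defined to be $0$.

### 1.2 The theorems

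The following statements contain Theorems 1–3 of the introduction of [Y] and its stability criterion.

**Theorem 1.**

(a) Let $\phi_0\in\mathcal E^1$, let $f\in L^1(P)$ be convex, and let $\phi_t=(\phi_0^*+tf)^*$. Then $D(\phi_t)=tD^{\rm NA}(f)+O(\log t)$ as $t\to\infty$.

(b) $P$ is uniformly relatively D-stable, non-uniformly relatively D-stable, or relatively D-unstable according as $\min_P\ell$ is positive, zero, or negative.

**Theorem 2.** Suppose $\ell\ge0$ on $P$.

(a) For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that $D_\ell(\phi)\ge\varepsilon J_\ell^T(\phi^*)-C_\varepsilon$ for all $\phi\in\mathcal E^1$.

(b) There is $\phi\in\mathrm{PSH}_b$ such that $\int_{\partial\phi(E)}\ell=\int_Ee^{-\phi}$ for all Borel sets $E$. Its transform $\phi^*$ is Hölder continuous on $P$ with every exponent less than $1$.

(c) This $\phi$ is smooth and strictly convex, and $\nabla\phi:\mathbb R^n\to\operatorname{int}P$ is a diffeomorphism.

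**Theorem 3.**

(a) There is a unique affine function $\mathfrak a$ such that $P'=P\cap\{\mathfrak a\ge0\}$ contains $0$ in its interior and $\ell_{P'}=\mathfrak a$. If $\min_P\ell\ge0$, then $\mathfrak a=\ell$. Otherwise $P'$ is non-uniformly relatively D-stable.

(b) Let $\mathfrak b=\mathfrak a_+=\max(\mathfrak a,0)$. Then

$$\min_{f\in L^2(P)\text{ convex}}\frac{D^{\rm NA}(f)}{\|f-\bar f\|}=-\|\mathfrak b-V^{-1}\|,$$

and $f=\mathfrak b$ attains the minimum.

(c) If $P$ is the polytope of a toric Fano manifold $X$, then

$$\inf_\omega\operatorname{Din}(\omega)^{1/2}=\sup_{(\mathcal X,\mathcal L)}\frac{-D^{\rm NA}(\mathcal X,\mathcal L)}{\|\mathcal X,\mathcal L\|_2}=\big(V\mathfrak b(0)-1\big)^{1/2}.$$

Here $\omega$ runs over all Kähler forms in $2\pi c_1(X)$, and $(\mathcal X,\mathcal L)$ over all test configurations of $(X,-K_X)$.

### 1.3 Earlier proofs and what is new

**Coercivity and existence.** For positive weights, existence goes back to Wang–Zhu [WZ] and Berman–Berndtsson [BB]. Yao derives 2(a) from a subsolution and convexity along geodesics. For 2(b) he also uses a regularization argument and a weighted Poincaré inequality.

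Weak solutions for general measures are due to Cordero-Erausquin and Klartag [CK], whose basic estimate uses the functional Santaló inequality and an inequality of Fradelizi. Santambrogio [S] gave a proof by entropy and optimal transport.

We follow the variational scheme of [BB, CK], but need none of these tools. Lemma 4 is an estimate of the kind proved in [CK], obtained here in two displayed lines. It also gives 1(a). The rescaling in its second line is borrowed from [BB, Y].

**Smoothness.** Yao proves Theorem 2 for polytopes, and proves 2(c) only when $\dim(P\cap\{\ell=0\})\le n/2$. He expects both restrictions to be unnecessary, and we remove them. We use the familiar device of reading a linear weight as the Jacobian of polar coordinates. This avoids the theory of degenerate densities, for which see Jhaveri–Savin [JS].

**The destabilizer.** Following Székelyhidi [Sz], Yao minimizes over an infinite-dimensional cone and then determines the shape of the minimizer. We minimize over affine functions. This is the standard dual of a minimum-norm moment problem; compare [MSSW].

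**The moment–weight equality.** The difficulty is to find smooth metrics on $X$ of almost minimal energy. Yao solves Monge–Ampère equations smoothly on all of $X$. Collins–Hisamoto–Takahashi [CHT] use long-time existence of the inverse Monge–Ampère flow. Hisamoto [H2] proves the equality for all Fano manifolds, using that flow and multiplier ideals.

We observe that an upper bound for the energy requires only a *lower* bound for the Hessian determinant. It therefore suffices to mollify a weak solution and glue it to a reference metric by the usual regularized maximum.

Smoothness of solitons across the toric boundary, for which [Y] appeals to [WZ], is not part of these theorems. We neither use nor reprove it.

### 1.4 Quoted results

Apart from basic convex analysis, we use the following.

- **(M) Morrey's inequality.** A locally Lipschitz function on a bounded convex domain with gradient in $L^q$, $q>n$, is Hölder continuous with exponent $1-n/q$.
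- **(J) The Jacobian formula** [Mc, Theorem 4.4]. If the gradient of a finite convex function $\phi$ pushes a positive probability density $p$ to a density $g$, then $g(\nabla\phi)\det D^2\phi=p$ a.e. Here $D^2\phi$ is the absolutely continuous part of the distributional Hessian.
- **(C) Caffarelli's interior theory** ([C]; [F, Chapter 4]). Let $w$ be convex on an open ball $B$. Suppose its Monge–Ampère measure $E\mapsto|\partial w(E)|$ has a density lying between two positive constants.
  - **(C1)** The contact set of $w$ with a supporting affine function is a single point or has no extreme point in $B$.
  - **(C2)** If $w$ is strictly convex, it is locally $C^{1,\alpha}$. If in addition the density is locally Hölder, then $w$ is locally $C^{2,\alpha}$ for some $\alpha>0$.

We use (C) and Schauder estimates only for 2(c), where [Y] also relies on them. Theorem 3(c) uses (J), the standard toric dictionary and the known easy inequality, the last two being recalled in §6. No result of [Y] and no existence theorem for a differential equation is used.

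## 2. The basic estimate

**Lemma 4.** Let $g$ be a bounded balancing density. There are constants $c,C>0$ with the following property. If $\phi\in\mathrm{PSH}$, $\phi^*$ is finite on $\operatorname{int}P$, and $m=D_g^{\rm NA}(\phi^*)<\infty$, then

$$-C\le\log\int e^{-\phi}-\phi^*(0)\le n\log(1+m)+C.\tag{4}$$

If $\phi$ is normalized, then also $\phi(x)\ge c|x|-m$.

*Proof.* The function $\phi$ attains its minimum at any point of $\partial\phi^*(0)$. Translating $\phi$ or adding a constant changes neither $m$ nor the middle term of (4). So we may assume that $\phi$ is normalized.

Both $\phi$ and $\phi^*$ are then nonnegative, so Young's inequality gives $\phi(x)+\phi^*(y)\ge(x\cdot y)_+$. Integrating against $g$, which has barycenter $0$, we get

$$\phi(x)+m\ge\tfrac12\int_P|x\cdot y|\,g(y)\,dy\ge c|x|.$$

By (1) we have $0\le\phi\le\sigma$. Hence

$$\int e^{-\sigma}\le\int e^{-\phi}\le\int e^{-\phi/(1+m)}\le e\int e^{-c|x|/(1+m)}dx=C'(1+m)^n.\qquad\square$$

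In particular,

$$D_g(\phi)\ge m-n\log(1+m)-C.\tag{5}$$

**Proof of Theorem 2(a).** Take $g=\ell$ in (5). By (3), $m=J_\ell^T(\phi^*)$. The function $(1-\varepsilon)m-n\log(1+m)$ is bounded below for $m\ge0$. $\square$

**Proof of Theorem 1(a).** Let $g$ be the uniform density on a small ball centered at $0$. Since $\phi_t^*=\phi_0^*+tf$ on $\operatorname{int}P$, we have $D_g^{\rm NA}(\phi_t^*)=O(t)$. So (4) gives $\log\int e^{-\phi_t}=tf(0)+O(\log t)$. The other term of $D(\phi_t)$ is $t\bar f+O(1)$. $\square$

**Proof of Theorem 1(b).** Let $\mu=\min_P\ell$. If $\mu\ge0$ and $a$ supports $f$ at $0$, then

$$D_\ell^{\rm NA}(f)=\int_P(f-a)\ell\ge\mu VJ^T(f),$$

and the integral is positive unless $f$ is affine. Thus $P$ is stable, and uniformly so if $\mu>0$.

Suppose $\mu\le0$, and take $f=(s-\ell)_+$ with $\mu<s<1/V$. At the barycenter of $P$ we have $\ell=1/V$. Also $\ell(0)=\|\ell\|^2\ge1/V$. So $f$ vanishes at both points, and (3) gives

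$$D_\ell^{\rm NA}(f)=\int_Pf\ell<s\int_Pf=sVJ^T(f).$$

This strict inequality survives a small rational perturbation of $s-\ell$. If $\mu<0$, choosing $s<0$ shows instability. If $\mu=0$, letting $s\downarrow0$ rules out uniform stability. $\square$

## 3. Existence

A nonzero affine function $\ell\ge0$ on $P$ satisfies $\int_P\ell^{-1/2}<\infty$. Theorem 2(b) is therefore a case of the following proposition.

**Proposition 5.** Let $g$ be a bounded balancing density with $\int_Pg^{-1/2}<\infty$. There is $\phi\in\mathrm{PSH}_b$ such that $\int_{\partial\phi(E)}g=\int_Ee^{-\phi}$ for all Borel sets $E$. The map $\nabla\phi$ pushes $e^{-\phi}dx$ to $g\,dy$, and $\phi^*$ is Hölder continuous on $P$ with every exponent less than $1$.

*Proof.* **A minimizer.** We minimize $D_g$ over

$$\mathcal F=\Big\{\phi\in\mathrm{PSH}:\ \int_P\phi^*g<\infty\Big\}.$$

Since $g>0$ a.e., the convex function $\phi^*$ is finite on $\operatorname{int}P$ for every $\phi\in\mathcal F$. So Lemma 4 applies.

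Take a normalized minimizing sequence $\phi_j$. By (5), the integrals $\int\phi_j^*g$ are bounded by some $M$. Hence $c|x|-M\le\phi_j\le\sigma$. By (1) and Arzelà–Ascoli, a subsequence converges locally uniformly to a convex $\phi$ with the same bounds.

Dominated convergence gives $\int e^{-\phi_j}\to\int e^{-\phi}$. Since $\phi_j^*\ge0$ and $\phi^*\le\liminf\phi_j^*$, Fatou's lemma shows that $\phi$ lies in $\mathcal F$ and is a minimizer. Add a constant so that $\int e^{-\phi}=1$, and put $u=\phi^*$.

**The equation.** Let $\eta\in C_c(\mathbb R^n)$ and $u_t=(\phi+t\eta)^*$. Then $u_t$ differs from $u$ by at most $|t|\sup|\eta|$. The function $u_t^*$ lies in $\mathcal F$, has transform $u_t$, and is at most $\phi+t\eta$. Therefore

$$\int_Pu_tg-\log\int e^{-\phi-t\eta}\ \ge\ D_g(u_t^*)\ \ge\ D_g(\phi),\tag{6}$$

with equality at $t=0$.

Let $y\in\operatorname{int}P$ be a point where $u$ is differentiable. The function $x\mapsto x\cdot y-\phi(x)$ tends to $-\infty$ at infinity and has the unique maximizer $x_0=\nabla u(y)$. So any maximizers $x_t$ of $x\cdot y-\phi(x)-t\eta(x)$ tend to $x_0$ as $t\to0$. Moreover,

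$$-t\eta(x_0)\le u_t(y)-u(y)\le-t\eta(x_t).$$

Thus $\frac d{dt}\big|_{t=0}u_t=-\eta(\nabla u)$ a.e. Differentiating the left side of (6) by dominated convergence gives

$$\int_P\eta(\nabla u)\,g=\int\eta\,e^{-\phi}.$$

So $\nabla u$ pushes $g\,dy$ to $e^{-\phi}dx$. For a.e. $y\in P$, the conditions $y\in\partial\phi(E)$ and $\nabla u(y)\in E$ are equivalent. This proves the equation. Since $\phi$ is differentiable a.e., we also have $\nabla\phi(\nabla u(y))=y$ for a.e. $y$. Hence $\nabla\phi$ pushes $e^{-\phi}dx$ to $g\,dy$.

**Hölder continuity.** For every $q\ge1$,

$$\int_P|\nabla u|^q\le\Big(\int_P|\nabla u|^{3q}g\Big)^{1/3}\Big(\int_Pg^{-1/2}\Big)^{2/3}=C\Big(\int|x|^{3q}e^{-\phi}\Big)^{1/3}<\infty.$$

By (M), $u$ is Hölder continuous on $\operatorname{int}P$ with every exponent less than $1$. The same holds on $P$, because the boundary values of a lower semicontinuous convex function are its radial limits. In particular $u$ is bounded on $P$, so $\phi\in\mathrm{PSH}_b$. $\square$

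## 4. Smoothness: proof of Theorem 2(c)

We first prove strict convexity. Let $\Sigma$ be the contact set of $\phi$ with a supporting affine function. It is closed and convex. It contains no line, since $\phi\to+\infty$ at infinity, so it has an extreme point. We must show that $\Sigma$ is a single point. If $\min_P\ell>0$, this follows directly from (C1).

Otherwise, rotate coordinates so that $\ell(y)=k(y_n+\tau)$ with $k>0$. Write $x=(x',x_n)$, and translate $\phi$ so that $(0,1)$ is an extreme point of $\Sigma$. The function $\psi=\phi+\tau x_n$ is nondecreasing in $x_n$, since $\ell\ge0$ on $P$. It satisfies

$$k\int_{\partial\psi(E)}q_n\,dq=\int_Ee^{-\phi}.\tag{7}$$

**Adding a variable.** Define a convex function on $\mathbb R^{n-1}\times\mathbb R^2$ by

$$\Psi(x',z)=\psi(x',|z|).$$

Let $r>0$ and $\zeta\in S^1$. The derivative of $\Psi$ at $(x',r\zeta)$ in a direction $(v',w)$ equals that of $\psi$ at $(x',r)$ in the direction $(v',\zeta\cdot w)$. Directional derivatives are the support functions of subdifferentials, so

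$$\partial\Psi(x',r\zeta)=\{(q',q_n\zeta):\ q\in\partial\psi(x',r)\}.$$

For a Borel set $E\subset\{x_n>0\}$ and an arc $I\subset S^1$, let $\tilde E=\{(x',r\zeta):(x',r)\in E,\ \zeta\in I\}$. Polar coordinates and (7) give

$$|\partial\Psi(\tilde E)|=|I|\int_{\partial\psi(E)}q_n\,dq=\int_{\tilde E}\frac{e^{-\phi(x',|z|)}}{k|z|}\,dx'\,dz.$$

Thus the Monge–Ampère measure of $\Psi$ has a positive continuous density on $\{z\ne0\}$.

**The contact set.** Write $\Sigma=\{\psi=a\}$ with $a\le\psi$ affine. We have

$$a(x',z_1)\le\psi(x',z_1)\le\Psi(x',z).$$

So $\tilde\Sigma=\{(x',z):\Psi(x',z)=a(x',z_1)\}$ is a contact set of $\Psi$, and the projection $(x',z)\mapsto(x',z_1)$ maps it into $\Sigma$.

We claim that $p_0=(0,(1,0))$ is an extreme point of $\tilde\Sigma$. Suppose it is the midpoint of two distinct points of $\tilde\Sigma$. Since $(0,1)$ is extreme in $\Sigma$, these points are $(0,(1,\pm s))$ with $s\neq0$. Then $\psi(0,r)=\psi(0,1)$ for $r=\sqrt{1+s^2}>1$. Being convex and nondecreasing, $\psi(0,\cdot)$ is constant on $(-\infty,r]$. Its supporting function $a(0,\cdot)$ at $1$ therefore agrees with it on that interval. This contradicts the extremality of $(0,1)$ and proves the claim.

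By (C1) on a small ball about $p_0$, the point $p_0$ is isolated in $\tilde\Sigma$. But $(x',(x_n,0))\in\tilde\Sigma$ whenever $x\in\Sigma$ and $x_n>0$. So the convex set $\Sigma$ is a single point, and $\phi$ is strictly convex.

**Conclusion.** Suppose $p\in\partial\phi(x)\cap\partial P$, and let $v$ be an outer normal to $P$ at $p$. By (1), for $t\ge0$,

$$\phi(x)+tp\cdot v\le\phi(x+tv)\le\phi(x)+t\sigma(v)=\phi(x)+tp\cdot v.$$

This contradicts strict convexity. Hence $\partial\phi$ maps compact sets to compact subsets of $\operatorname{int}P$, on which $\ell$ lies between positive constants.

By (C2), $\phi$ is locally $C^{1,\alpha}$. Its Monge–Ampère density $e^{-\phi}/\ell(\nabla\phi)$ is then locally Hölder. By (C2) again and Schauder estimates, $\phi$ is smooth, with $D^2\phi>0$. So $\nabla\phi$ is an injective local diffeomorphism into $\operatorname{int}P$. It is onto because $\phi^*$ has a subgradient at every interior point. $\square$

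## 5. The destabilizer: proof of Theorem 3(a) and (b)

On the $(n+1)$-dimensional space of affine functions, consider the convex $C^1$ function

$$\Phi(a)=\tfrac12\int_Pa_+^2-a(0).$$

If $a\ne0$, then either $\int_Pa_+^2>0$, or else $a\le0$ on $P$ and $a(0)<0$. In both cases $\Phi(ta)\to+\infty$ as $t\to+\infty$. So the closed convex set $\{\Phi\le0\}$ contains $0$ but no ray from $0$, and is therefore compact. Hence $\Phi$ has a minimizer $\mathfrak a$.

The equation $d\Phi(\mathfrak a)=0$ says exactly that $\mathfrak b=\mathfrak a_+$ satisfies (2), that is, $\ell_{P'}=\mathfrak a$. Taking $a=1$ and $a=\mathfrak a$ in (2) gives $\int\mathfrak b=1$ and

$$0<\|\mathfrak b\|^2=\mathfrak a(0)=\mathfrak b(0).\tag{8}$$

In particular $0\in\operatorname{int}P'$.

If $a$ is another solution, then

$$\|a_+-\mathfrak a_+\|^2\le\int_P(a_+-\mathfrak a_+)(a-\mathfrak a)=0.$$

So $a=\mathfrak a$ near $0$, and hence everywhere.

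If $\ell\ge0$ on $P$, uniqueness gives $\mathfrak a=\ell$. If $\min_P\ell<0$, then $\mathfrak a$ must change sign on $P$, since $\mathfrak a\ge0$ would force $\mathfrak a=\ell$. Thus $\min_{P'}\ell_{P'}=0$, and Theorem 1(b) completes the proof of (a).

For convex $f\in L^2(P)$, Jensen's inequality gives $f(0)\le\int f\mathfrak b$. Therefore

$$-D^{\rm NA}(f)\le\int_P(f-\bar f)(\mathfrak b-V^{-1})\le\|f-\bar f\|\,\|\mathfrak b-V^{-1}\|.\tag{9}$$

By (8), both inequalities are equalities for $f=\mathfrak b$. This proves (b). $\square$

## 6. The moment–weight equality: proof of Theorem 3(c)

### 6.1 The toric dictionary

Smooth, positively curved metrics on $-K_X$ that are invariant under the compact torus correspond to a class $\mathcal H\subset\mathrm{PSH}_b$ of smooth functions with positive definite Hessian. On bounded invariant metrics, the Ding functional is $D$ up to a constant [BB].

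For $\phi\in\mathcal H$ with curvature $\omega_\phi$, the map $\nabla\phi$ is a diffeomorphism onto $\operatorname{int}P$. The normalized volume form corresponds to $V^{-1}\det D^2\phi\,dx$, and

$$V^{-1}e^{h_{\omega_\phi}}=\frac{e^{-\phi}}{\det D^2\phi\,\int e^{-\phi}}=:b_\phi(\nabla\phi).$$

The density $b_\phi$ on $P$ is balancing, because $\int\nabla(e^{-\phi})=0$. It lies between two positive constants, because $X$ is compact.

For $s\in\mathbb R$ and a positive definite matrix $M$, put

$$F(s,M)=\frac{e^{-2s}}{\det M},\qquad F[\phi]=F(\phi,D^2\phi),\qquad Q(\phi)=\frac{\int F[\phi]}{\big(\int e^{-\phi}\big)^2}.$$

Then for $\phi\in\mathcal H$,

$$Q(\phi)=\|b_\phi\|^2,\qquad\operatorname{Din}(\omega_\phi)=VQ(\phi)-1.\tag{10}$$

The function $F=\exp(-2s-\log\det M)$ is **jointly convex and decreasing in both arguments**. This is what makes the next proof work.

Fix a reference metric $\rho\in\mathcal H$. Since $b_\rho$ is bounded, $F[\rho]\le Ce^{-\sigma}$. Any smooth function with positive definite Hessian that equals $\rho$ plus a constant outside a compact set belongs to $\mathcal H$.

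### 6.2 Smooth metrics of almost minimal energy

**Proposition 6.** If a balancing density $g$ lies between two positive constants, then $\inf_{\mathcal H}Q\le\|g\|^2$.

*Proof.* Take $\phi$ from Proposition 5. Then $\int e^{-\phi}=1$. By (J), $D^2\phi>0$ a.e. and

$$\int F[\phi]=\int g(\nabla\phi)\,e^{-\phi}=\|g\|^2.$$

**Mollifying.** Let $\phi_\varepsilon=\phi*\kappa_\varepsilon$, where $\kappa_\varepsilon$ is a standard mollifier. The singular part of the Hessian of $\phi$ is positive semidefinite, so $D^2\phi_\varepsilon\ge(D^2\phi)*\kappa_\varepsilon>0$. Jensen's inequality then gives $F[\phi_\varepsilon]\le F[\phi]*\kappa_\varepsilon$. Since $\phi$ is Lipschitz, $\phi_\varepsilon\to\phi$ uniformly. Hence

$$\limsup_{\varepsilon\to0}Q(\phi_\varepsilon)\le\|g\|^2.\tag{11}$$

**Gluing.** Fix $\varepsilon>0$ and $\lambda\in(\frac12,1)$. For $A>0$ put

$$\alpha(x)=\phi_\varepsilon(\lambda x),\qquad\beta=\rho-A.$$

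Then $Q(\alpha)=\lambda^{-n}Q(\phi_\varepsilon)$, and

$$\alpha-\beta=A-(1-\lambda)\sigma+O(1),\tag{12}$$

uniformly in $x$ and $A$. Choose a smooth convex function $\chi$ with $\chi(t)=t_+$ for $|t|\ge1$. Set

$$w_A=\beta+\chi(\alpha-\beta),\qquad\theta=\chi'(\alpha-\beta)\in[0,1].$$

Then

$$w_A\ge\max(\alpha,\beta),\qquad D^2w_A\ge\theta D^2\alpha+(1-\theta)D^2\beta>0.$$

By (12), $w_A=\beta$ outside a compact set. So $w_A\in\mathcal H$.

Monotonicity and convexity of $F$ give $F[w_A]\le\theta F[\alpha]+(1-\theta)F[\beta]$. Since $\theta=1$ outside $U_A=\{\alpha-\beta<1\}$,

$$\int F[w_A]\le\int F[\alpha]+\int_{U_A}F[\beta].$$

On $U_A$, (12) gives $A\le(1-\lambda)\sigma+C$. Therefore

$$F[\beta]=e^{2A}F[\rho]\le C'e^{-(2\lambda-1)\sigma}\quad\text{on }U_A.$$

The right side is independent of $A$, and it is integrable because $\lambda>\frac12$. The sets $U_A$ decrease to the empty set as $A\to\infty$, so $\int_{U_A}F[\beta]\to0$. Also $\int e^{-w_A}\to\int e^{-\alpha}$, because $w_A\ge\alpha$ with equality outside $U_A$. Thus

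$$\inf_{\mathcal H}Q\le Q(\alpha)=\lambda^{-n}Q(\phi_\varepsilon).$$

Let $\lambda\to1$ and apply (11). $\square$

Apply Proposition 6 to $g=(1-s)\mathfrak b+sb_\rho$ and let $s\downarrow0$. By (8) and (10),

$$\inf_{\phi\in\mathcal H}\operatorname{Din}(\omega_\phi)\le V\|\mathfrak b\|^2-1=V\mathfrak b(0)-1.\tag{13}$$

### 6.3 Test configurations

We use two standard facts, both of which [Y] also uses.

First, $D^{\rm NA}(\mathcal X,\mathcal L)$ is the limit slope of the Ding functional along the geodesic ray associated with $(\mathcal X,\mathcal L)$ [B, Theorem 3.11]. Convexity and Cauchy–Schwarz then give the easy inequality, valid on every Fano manifold ([H1, Theorem 1.3]; [B, Theorem 4.3]):

$$\operatorname{Din}(\omega)^{1/2}\ge\frac{-D^{\rm NA}(\mathcal X,\mathcal L)}{\|\mathcal X,\mathcal L\|_2}.\tag{14}$$

Second, a rational piecewise linear convex function $f$ defines a toric test configuration of norm $V^{-1/2}\|f-\bar f\|$. Its geodesic ray starting at $\rho$ is $(\rho^*+t(f-k))^*$ for a constant $k$ [D, SZ].

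By Theorem 1(a), this test configuration has invariant $D^{\rm NA}(f)$. Take $f=a_+$, where $a$ is rational, affine and tends to $\mathfrak a$. If $\mathfrak b$ is constant, take the trivial configuration instead. Theorem 3(b) and (8) give

$$\sup_{(\mathcal X,\mathcal L)}\frac{-D^{\rm NA}(\mathcal X,\mathcal L)}{\|\mathcal X,\mathcal L\|_2}\ge V^{1/2}\|\mathfrak b-V^{-1}\|=\big(V\mathfrak b(0)-1\big)^{1/2}.$$

Together with (13) and (14), this proves Theorem 3(c). $\square$

**Remark.** Two supplementary statements of [Y] follow at once.

For any balancing density $b$, Jensen's inequality gives $\int\mathfrak bb\ge\mathfrak b(0)=\|\mathfrak b\|^2$. Hence $\|b\|^2\ge\|\mathfrak b\|^2+\|b-\mathfrak b\|^2$, and $\mathfrak b$ is the unique balancing density of least norm.

Next, let $\pi$ be the orthogonal projection of $L^2(P)$ onto the affine functions. Every balancing density has $\pi b=\ell$, so $\|b-\ell\|^2=\|b\|^2-\|\ell\|^2$. Moreover, (9) and its equality case remain valid with $D^{\rm NA},\bar f,V^{-1}$ replaced by $D_\ell^{\rm NA},\pi f,\ell$. With (10) and (13), this gives the relative moment–weight equality

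$$\inf_{\phi\in\mathcal H}\|b_\phi-\ell\|=\|\mathfrak b-\ell\|=\max_{f\in L^2(P)\text{ convex}}\frac{-D_\ell^{\rm NA}(f)}{\|f-\pi f\|}.$$
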